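\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Plane waves and the prolate entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Longo's theorem that the prolate operator of the unit
ball of $\RR^d$ defines an entropy operator commuting with the truncated Fourier
transform. Both the selfadjointness and the commutation come from one identity,
obtained by testing the adjoint operator on plane waves. The argument uses no
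eigenfunctions, no compactness and no analysis of singularities at the boundary.
We also show that the final normalization statement of the theorem needs a
change of sign and a nonzero additive constant, and we prove the corrected
statement.
\end{abstract}

\section{Introduction}
This note contains a simpler proof of the main result of \cite{L}, Theorem 5.1
there. We first recall the result and the available methods.
\smallskip

\noindent
{\it The prolate operator and entropy.}
Let $B$ be the open unit ball of $\RR^d$, $d\geq1$, let $E_B$ be the projection
of $L^2(\RR^d)$ onto $L^2(B)$, and let $\cF_B=E_B\cF E_B$ be the truncated
Fourier transform. With $r=|x|$, consider the Legendre and prolate differential
expressions
\[
\ell=\nabla\cdot(1-r^2)\nabla\,,\qquad w=\ell-r^2\,,
\]
and the multiplication operator $M=1-r^2$. For $d=1$, Slepian and Pollak
\cite{SP} solved the problem of concentrating a signal in time and frequency by
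noticing that the relevant integral operator commutes with $w$.

Longo \cite{L} associates closed operators $L,W$ on $L^2(\RR^d)$ with $\ell,w$.
He shows that $-\pi WE_B$ is an {\it entropy operator}: it is positive and
selfadjoint, and is obtained by certain specified operations from the modular
entropy of a wave packet in $B$. He also shows that $WE_B$ commutes with
$\cF_B$, and that this singles it out among the combinations of $LE_B$, $ME_B$
and $E_B$, up to a factor and a multiple of $E_B$.
\smallskip

\noindent
{\it Earlier proofs.}
The formal reason for the commutation is classical: $w$ has the same effect on
the two variables of the kernel $e^{-ix\cdot p}$. See \cite{SP}, and
\cite{S4,ZLWZ} for the ball. The work lies in passing from this formal fact to a
selfadjoint operator.

For $d=1$, Katsnelson \cite{K} on the interval, and Connes and Moscovici
\cite{CM} on the line, do so by analysing the singular points and the boundary
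forms. In any dimension, one can instead diagonalize $\ell$ by the orthogonal
polynomials of the ball, see \cite[Sect.~2]{ZLWZ}, and then treat the
commutation separately. Essential selfadjointness for related operators on the
disk is in \cite[Thm.~6]{MMZ}.

The proof in \cite{L} is the closest to ours. There, one first constructs a
closed Hermitian operator on the whole space and checks that it commutes with
$\cF$ and $E_B$. Selfadjointness in the ball is then deduced from the
commutation with the Hilbert--Schmidt operator $\cF_B^*\cF_B$, and a cut-off
estimate at the boundary identifies a Friedrichs extension.
\smallskip

\noindent
{\it One identity.}
Let $A$ be the operator $-w$ on the functions that are smooth up to the boundary
of $B$, and let $F$ be the restriction of $\cF_B$ to $L^2(B)$. Plane waves belong
to the domain of $A$. So the classical kernel computation applies, at no extra
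cost, to every vector in the domain of the {\it adjoint} of $A$, and gives
\[
FA^*\subset AF\,.
\]
Thus $F$ takes a solution of $A^*u=-u$ to a smooth solution, which vanishes
because $A$ is positive. As $F$ is injective, $A$ is essentially selfadjoint,
and the same inclusion is then the required commutation.

Regularizing a deficiency vector by a commuting operator is a familiar device,
and the idea that the commutation should yield selfadjointness is taken from
\cite[Cor.~3.7]{L}. What we add is the direct use of $A^*$, which we have not
found in the literature. It makes the preliminary study of the closed operator,
the spectral theory of $\cF_B^*\cF_B$, and the cut-off estimate unnecessary.

From \cite{L} we take the definitions, but none of the results proved there.
Like \cite{L}, we quote the earlier formula for the entropy of a wave packet
(Theorem \ref{wave} below). It serves only to identify two quadratic forms as
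entropies, and plays no part in the selfadjointness, the commutation or the
uniqueness.
\smallskip

\noindent
{\it A correction.}
In the arXiv text of \cite{L}, to which our references point, the last sentence
of Theorem 5.1 says that a commuting combination $V$ which is positive, with
spectral lower bound zero on $L^2(B)$, equals $aWE_B$ with $a\geq0$. This is
false for either sign of $a$, because the bottom $\alpha$ of the spectrum of
$-W$ in the ball is strictly positive. The correct conclusion is
$V=a(-W-\alpha)E_B$ with $a\geq0$. We prove this, and all the other assertions
as they stand.

\section{The prolate operator in the ball}\label{ball}
We write $(f,g)_B=\int_B\bar fg\,dx$, and
$\cF f(p)=\hat f(p)=(2\pi)^{-d/2}\int e^{-ix\cdot p}f(x)dx$. A bounded operator
$T$ {\it commutes} with an operator $Z$ if $TZ\subset ZT$. Let $\cS$ be the
Schwartz space and $\cC=E_B\cS\subset L^2(B)$. So $\cC$ consists of the
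restrictions to $B$ of all smooth functions on $\RR^d$.

Since $1-r^2$ vanishes on $\partial B$, the divergence theorem gives
\begin{equation}\label{green}
-(f,\ell g)_B=\int_B(1-r^2)\,\nabla\bar f\cdot\nabla g\,dx\,,\qquad f,g\in\cC\,.
\end{equation}
Hence the operator $A=-w=-\ell+r^2$ on $L^2(B)$, with domain $\cC$, is Hermitian
and positive.

Put $e_p(x)=e^{ix\cdot p}$. As $w=(1-r^2)\nabla^2-2x\cdot\nabla-r^2$, we have
\[
we_p(x)=\big(|x|^2|p|^2-|x|^2-|p|^2-2i\,x\cdot p\big)\,e^{ix\cdot p}\,.
\]
This is symmetric in $x$ and $p$. Taking complex conjugates, we get
\begin{equation}\label{kernel}
w_x\,e^{-ix\cdot p}=w_p\,e^{-ix\cdot p}\,,
\end{equation}
where the subscript indicates the variable on which $w$ acts.

\begin{lemma}\label{key}
The operator $F=\cF_B|_{L^2(B)}$ is injective, its range is contained in $\cC$,
and
\begin{equation}\label{inter}
AFu=FA^*u\,,\qquad u\in D(A^*)\,.
\end{equation}
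\end{lemma}
\begin{proof}
If $u\in L^2(B)$, then $\hat u(p)=(2\pi)^{-d/2}(e_p,u)_B$ is real analytic on
$\RR^d$. So $Fu=\hat u|_B$ lies in $\cC$, and it vanishes only if $\hat u=0$,
that is, only if $u=0$.

Let $u\in D(A^*)$ and $p\in B$. Differentiating under the integral sign, and
using \eqref{kernel} and $e_p|_B\in\cC$, we find
\[
(2\pi)^{d/2}(AFu)(p)=(Ae_p,u)_B=(e_p,A^*u)_B=(2\pi)^{d/2}(FA^*u)(p)\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{sa}
$A$ is essentially selfadjoint and its closure commutes with $F$.
\end{proposition}
\begin{proof}
Suppose $A^*u=-u$. By \eqref{inter}, $(A+1)Fu=0$. Since $A\geq0$ we have $Fu=0$,
so $u=0$. Thus $A+1\geq1$ has dense range, and therefore $\bar A=A^*$
\cite[Thm.~X.26]{RS}. Now \eqref{inter} gives $F\bar A\subset\bar AF$.
\end{proof}

We set $W_B=-\bar A$ and $L_B=W_B+r^2$. As $r^2$ is bounded on $B$, both
operators are selfadjoint, with the same domain and with core $\cC$. By
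\eqref{green},
\begin{equation}\label{rel}
0\leq-L_B\leq-W_B\,,\qquad -W_B+M=-L_B+1\,.
\end{equation}

\section{The prolate operator in the whole space}
We check that $W_B$ and $L_B$ are the parts in $L^2(B)$ of the operators defined
in \cite{L}. Let $W_{\max}=(w|_\cS)^*$ and $L_{\max}=(\ell|_\cS)^*$, the adjoints
being taken in $L^2(\RR^d)$. They act as $w$ and $\ell$ in the sense of
distributions.

By \eqref{green}, $\cC\subset D(W_{\max})$ and $W_{\max}|_\cC=W_B|_\cC$, and
likewise for $L_{\max}$. By \eqref{kernel} and integration by parts, $w\cF=\cF w$
on $\cS$, so $W_{\max}\cF=\cF W_{\max}$. We may therefore define, as in \cite{L},
\[
W=\overline{W_{\max}|_\cD}\,,\quad \cD=\cS+\cC+\cF\cC\,,\qquad\qquad
L=\overline{L_{\max}|_{\cS+\cC}}\,.
\]

\begin{proposition}\label{whole}
$W$ and $L$ commute with $E_B$. On $L^2(B)\oplus L^2(\RR^d\setminus B)$ we have
\[
WE_B=W_B\oplus0\,,\qquad LE_B=L_B\oplus0\,.
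\]
\end{proposition}
\begin{proof}
Every $u\in\cD$ agrees on $B$ with a smooth function on $\RR^d$, and $w$ is
local. So $E_Bu\in\cC$ and $W_BE_Bu=E_BWu$. Taking limits in the graph norm, we
get
\begin{equation}\label{cut}
E_Bu\in D(W_B)\,,\quad W_BE_Bu=E_BWu\,,\qquad u\in D(W)\,.
\end{equation}
On the other hand $W_B\subset W$, because $\cC\subset\cD$ is a core for $W_B$.
Hence $E_BW\subset WE_B$ and $D(W)\cap L^2(B)=D(W_B)$, which is the statement for
$W$. The proof for $L$ is the same.
\end{proof}

Although we shall not need it, this also recovers the rest of
\cite[Prop.~3.5]{L}. Indeed $\cF\cD=\cD$, so $W$ commutes with $\cF$. Moreover,
for $u\in\cD$, the equality $(Wu,v)=(u,Wv)$ holds for $v\in\cS$ by definition,
for $v\in\cC$ by \eqref{cut}, and then for $v\in\cF\cC$ by Fourier invariance. So
$W$ is Hermitian.

\section{Modular theory and entropy operators}
In this section functions are real valued. The operators $W_B$, $L_B$, $M$ and
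$E_B$ commute with complex conjugation, so they restrict to real functions.

\subsection{The definition}
Let $H$ be a closed real subspace of a complex Hilbert space $\cH$, with
symplectic complement $H'$. Assume that $H+iH$ is dense and that
$H\cap iH=H\cap H'=\{0\}$. Let $\Delta_H$ be the modular operator of $H$, and
$P_H:h+h'\mapsto h$ the cutting projection on $H+H'$. The closure $\cE_H$ of
$iP_Hi\log\Delta_H$ is real linear, positive and selfadjoint, and its quadratic
form is the entropy of a vector relative to $H$ \cite{CLR,LM}.

According to \cite[Sect.~4.1]{L}, the {\it entropy operators} are the operators
$\cE_H$, the Born operator $\pi E_B$, and the positive selfadjoint operators
obtained from them by the following rules.
\begin{itemize}
\item[(E1)] A direct sum is an entropy operator if and only if both summands are.
\item[(E2)] Let $\cT$ be a core for an entropy operator $\cE$. Complete $\cT$ in
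another scalar product, and let $\jmath$ be the identity map of $\cT$, regarded
as an operator from the new space to the old one. If $\jmath^*\cE\jmath$ is
densely defined, its Friedrichs extension is an entropy operator.
\item[(E3)] If the sum or the difference of two entropy operators is densely
defined and positive, its Friedrichs extension is an entropy operator.
\end{itemize}
We shall use only essentially selfadjoint operators in (E2) and (E3), so the
Friedrichs extensions will just be closures.

\subsection{Wave packets}
Let $\cT$ be the space of Cauchy data $f\oplus g$, with $f,g\in\cS$ real, and
with $\int g=0$ if $d=1$. Let $\cH$ be its completion in the norm given by
$\int\big(|p||\hat f|^2+|p|^{-1}|\hat g|^2\big)dp$, with the complex structure
$f\oplus g\mapsto|\nabla|^{-1}g\oplus(-|\nabla|f)$. Let $H\subset\cH$ be the
closure of the data supported in $B$.

The following is the result we quote. It is due to Longo and Morsella \cite{LM}
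for $d\geq2$, and to Longo \cite[Sect.~5]{L22} for $d=1$. We use the test
functions and the normalization with which it is recalled in
\cite[Sect.~4.3]{L}. Compactly supported data, as in \cite{LM}, would serve
equally well below.

\begin{theorem}[\cite{LM,L22}]\label{wave}
$\cT$ is a core for $\log\Delta_H$ and, for $\Phi=f\oplus g\in\cT$,
\begin{equation}\label{S}
\Re(\Phi,\cE_H\Phi)_\cH=\pi\int_B(1-r^2)\big(|\nabla f|^2+g^2\big)dx
+\pi(d-1)\int_Bf^2dx\,.
\end{equation}
\end{theorem}

Then $\cT$ is a core for $\cE_H$ too. Indeed, by the formula for $P_H$ in
\cite{CLR}, $\cE_H$ is a bounded perturbation of $\varphi(\log\Delta_H)$, where
$\varphi(t)=t/(e^t-1)$ satisfies $0\leq\varphi(t)\leq1+|t|$.

\begin{corollary}\label{ent}
$-\pi LE_B$ and $\pi ME_B$ are entropy operators on $L^2(\RR^d)$.
\end{corollary}
\begin{proof}
Put $X=\pi(-L+d-1)E_B$ and $Y=\pi ME_B$. By Proposition \ref{whole} and
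\eqref{rel}, they are positive and selfadjoint. Polarizing \eqref{S} and using
\eqref{green}, we get
\[
\Re(\Psi,\cE_H\Phi)_\cH=\big(\Psi,(X\oplus Y)\Phi\big)_{L^2\oplus L^2}\,,
\qquad\Phi,\Psi\in\cT\,.
\]
In other words, $\jmath^*\cE_H\jmath=(X\oplus Y)|_\cT$ if $\cT$ is given the
$L^2\oplus L^2$ scalar product.

Now $\cS$ is a core for $X$. Indeed, $X$ vanishes on
$C_0^\infty(\RR^d\setminus\bar B)$, so the domain of the closure of $X|_\cS$
contains $L^2(\RR^d\setminus B)$. It therefore contains $E_B\cS=\cC$, which is a
core for $L_B$. Also, $Y$ is bounded, and the second summand of $\cT$ is dense in
$L^2(\RR^d)$, including when $d=1$. So $\cT$ is a core for $X\oplus Y$.

By (E2) and (E1), $X$ and $Y$ are entropy operators. Subtracting $\pi E_B$ from
$X$, $d-1$ times, we reach $-\pi LE_B$. At each step the operator is positive and
selfadjoint, so (E3) applies.
\end{proof}

\section{Prolate entropy}
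For a positive selfadjoint operator $Z$, we read $(f,Zf)$ in the form sense: it
is $\|Z^{1/2}f\|^2$ if $f\in D(Z^{1/2})$, and $+\infty$ otherwise. The
{\it prolate}, {\it parabolic}, {\it Legendre} and {\it Born entropies} of $f$ in
$B$ are the values at $f$ of the forms of $-\pi WE_B$, $\pi ME_B$, $-\pi LE_B$
and $\pi E_B$, respectively. Let $\alpha$ be the infimum of the spectrum of
$-W_B$.

\begin{theorem}\label{main}
Let $d\geq1$.
\begin{itemize}
\item[$(a)$] $-\pi WE_B$ is an entropy operator on $L^2(\RR^d)$.
\item[$(b)$] For every $f\in L^2(\RR^d)$, the prolate and parabolic entropies add
up to the Legendre and Born entropies:
\[
-\pi(f,Wf)_B+\pi(f,Mf)_B=-\pi(f,Lf)_B+\pi\|f\|_B^2\,.
\]
\item[$(c)$] $WE_B$ commutes with $\cF_B$. A real linear combination $V$ of
$LE_B$, $ME_B$ and $E_B$ commutes with $\cF_B$ if and only if $V=aWE_B+bE_B$ with
$a,b\in\RR$.
\item[$(d)$] Such a commuting $V$ is positive, with spectral lower bound zero on
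$L^2(B)$, if and only if $V=a(-W-\alpha)E_B$ with $a\geq0$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{whole} and \eqref{rel}, $-WE_B$ is positive and selfadjoint,
and
\begin{equation}\label{sum}
-\pi WE_B=(-\pi LE_B+\pi E_B)-\pi ME_B\,.
\end{equation}
So $(a)$ follows from Corollary \ref{ent} and (E3). A bounded selfadjoint
perturbation leaves the form domain unchanged and adds its own form, so
\eqref{sum} also gives $(b)$.

$(c)$ As $\cF_B=F\oplus0$, Propositions \ref{sa} and \ref{whole} show that $WE_B$
commutes with $\cF_B$, and so does $aWE_B+bE_B$. Conversely, by \eqref{sum} we
can write $V=aWE_B+bE_B+cME_B$. If $V$ commutes with $\cF_B$, then
$c(MF-FM)\chi_B=0$, with $\chi_B\in\cC$ the characteristic function of $B$. The
left-hand side is continuous on $B$, and its value at the origin is
$c(2\pi)^{-d/2}\int_Br^2dx$. Hence $c=0$.

$(d)$ By \eqref{green}, $(e_p,Ae_p)_B\geq|p|^2\int_B(1-r^2)dx$, while $\|e_p\|_B$
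does not depend on $p$. So $-W_B$ is unbounded above. Thus $V=-aWE_B+bE_B$ is
bounded below exactly when $a\geq0$, and then its lower bound on $L^2(B)$ is
$a\alpha+b$. This vanishes exactly when $b=-a\alpha$.
\end{proof}

The constant $\alpha$ cannot be left out of $(d)$.

\begin{proposition}\label{alpha}
We have $\alpha\geq d/(d+3)$. Consequently $(-W-\alpha)E_B$, which has all the
properties in $(c)$ and $(d)$, is not a scalar multiple of $WE_B$.
\end{proposition}
\begin{proof}
Let $f\in\cC$. We apply \eqref{green} to $|f|^2$ and $r^2$. As
$\ell(r^2)=2d-2(d+2)r^2$, we get
\begin{align*}
d\,\|f\|_B^2-(d+2)\|rf\|_B^2
&=-2\Re\int_B(1-r^2)\,\bar f\;x\cdot\nabla f\,dx\\
&\leq\int_B(1-r^2)\big(|\nabla f|^2+r^2|f|^2\big)dx\leq(f,Af)_B\,.
\end{align*}
Since $\|rf\|_B^2\leq(f,Af)_B$ too, we have $d\,\|f\|_B^2\leq(d+3)(f,Af)_B$.
This is the bound on $\alpha$. Finally, $-W_B-\alpha=aW_B$ would force $a=-1$,
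because $W_B$ is unbounded, and then $\alpha=0$.
\end{proof}

\section{Rough signals and arbitrary bandwidth}
We end with two complements, which were not used above. The first shows that the
entropies in Theorem \ref{main} are given by the expected integrals for all
signals, smooth or not. By $(b)$, it is enough to consider the Legendre entropy.

\begin{proposition}
The form of $-L_B$ is $q(f,g)=\int_B(1-r^2)\nabla\bar f\cdot\nabla g\,dx$, on the
space $Q$ of all $f\in L^2(B)\cap H^1_{\rm loc}(B)$ with $q(f,f)<\infty$.
\end{proposition}
\begin{proof}
The form $q$ is closed on $Q$, since the weight is locally bounded below in $B$.
For $f\in Q$, $g\in\cC$ and $0<\rho<1$, integration by parts gives
\[
\int_{r<\rho}(\rho^2-r^2)\nabla\bar f\cdot\nabla g\,dx
=-\int_{r<\rho}\bar f\;\nabla\cdot\big((\rho^2-r^2)\nabla g\big)dx\,.
\]
Letting $\rho\to1$, we get $q(f,g)=-(f,\ell g)_B$ by dominated convergence. So
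the selfadjoint operator associated with $q$ extends $-L_B|_\cC$. It equals
$-L_B$, because $\cC$ is a core for $L_B$.
\end{proof}

Secondly, let $c>0$. The identity \eqref{kernel} holds for the expression
$\ell-c^2r^2$ and the kernel $e^{-ic\,x\cdot p}$. The proofs in Section
\ref{ball} then show, with no other change, that $\ell-c^2r^2$ is essentially
selfadjoint on $\cC$, and that its closure commutes with the integral operator on
$L^2(B)$ with this kernel. After a dilation, this covers balls of arbitrary radii
in space and in frequency.

\end{document}
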